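\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\J}{\mathcal J}
\newcommand{\Gg}{\mathfrak g}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\overline{\partial}}
\newcommand{\gk}{generalized K\"ahler}

\begin{document}

\title{Nilmanifolds and nonformality\\ in generalized K\"ahler geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a nilmanifold with a \gk\ structure is a torus as soon as one of the two canonical bundles is holomorphically trivial. No invariance is assumed. We also show that compact \gk\ manifolds need not be formal: nonformal examples exist exactly in the even dimensions from six on, and simply connected ones exactly in the even dimensions from eight on.
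\end{abstract}

\section*{Introduction}

Compact K\"ahler manifolds are formal \cite{DGMS}, and so the only K\"ahler nilmanifolds are tori \cite{Has}. One would like to know what becomes of these two statements in Gualtieri's \gk\ geometry \cite{Gu14}.

Cavalcanti took up both questions in \cite{Ca}. For a compact \gk\ manifold $(M,\J_1,\J_2)$ on which $\J_1$ has holomorphically trivial canonical bundle, he proved formality of the differential graded algebra of the Lie algebroid defined by $\J_1$. This algebra is not a topological invariant in general, but he could exploit it in two cases. If $\J_1$ is symplectic, then $M$ is formal. If $M$ is a nilmanifold and the whole structure is invariant, then $M$ is a torus. Since then non-K\"ahler examples have been found among solvmanifolds \cite{FT} and mapping tori \cite{BF}, and formality of the latter is studied in \cite{BF}. As far as we know, the nilmanifold theorem has not been extended beyond Cavalcanti's two cases, and no nonformal compact \gk\ manifold has been found.

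Our first result removes invariance. Under the sole hypothesis of Cavalcanti's formality theorem, and with no restriction on the type of $\J_1$, a \gk\ nilmanifold is a torus, its 3-form $H$ is exact, and the two underlying complex structures $I_\pm$ are those of complex tori (Theorem \ref{thm:nil}). The hypothesis holds whenever a single one of $\J_1$, $\J_2$, $I_+$, $I_-$ is invariant. The result comes from a topological obstruction which applies to every manifold whose top cohomology class is pulled back from a nilmanifold (Theorem \ref{thm:main}). We use Cavalcanti's correspondence between the Lie algebroid and differential forms to see that the Dolbeault classes of type $(0,\bullet)$ for $I_+$ have representatives which are closed under products. The topological hypothesis forces these representatives to span a whole fibre, and from this we extract closed holomorphic 1-forms for $I_-$.

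Our second result answers the question of formality in the negative and determines the dimensions in which formality fails (Theorem \ref{thm:geography}). The examples are blow-ups, made possible by a theorem of van der Leer Dur\'an \cite{LD} which extends work of Cavalcanti and Gualtieri \cite{CG11}. The centres are homologically trivial, so linking numbers are defined, and these become Massey products after blowing up. Blow-ups were used to produce nonformal symplectic manifolds by Babenko and Taimanov \cite{BT}, and linking numbers play the same role as here in Mart\'in-Merch\'an's nonformal $G_2$-manifold \cite{MM}.

Two points remain unsettled. We do not exclude \gk\ structures on nilmanifolds for which neither canonical bundle is holomorphically trivial. Also, our nonformal examples have $[H]\neq0$, and we do not know whether there are any with $H$ exact.

\section{Differential graded algebras}

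In this section we isolate the two facts from rational homotopy theory that we need. All our differential graded algebras (DGAs) are graded commutative, and all manifolds are connected. A DGA is {\it formal} if a chain of quasi-isomorphisms joins it to its cohomology, and a manifold is formal if its de Rham algebra is.

\begin{lemma}\label{lem:lift}
Let $q:\mc C\to\mc D$ be a surjective morphism of DGAs and let $\mc B\subset\mc D$ be a sub-DGA whose inclusion is a quasi-isomorphism. Let $\Gg$ be a nilpotent Lie algebra. For every morphism $\varphi:\wedge^\bullet\Gg^*\to\mc C$ there is a morphism $\varphi':\wedge^\bullet\Gg^*\to\mc C$, inducing the same map in cohomology, such that $q\varphi'$ takes values in $\mc B$.
\end{lemma}
\begin{proof}
Put $\mc C'=q^{-1}(\mc B)$. The complex $\mc C/\mc C'\cong\mc D/\mc B$ is acyclic, so $\mc C'\subset\mc C$ is a quasi-isomorphism. Since $\Gg$ is nilpotent, $\wedge^\bullet\Gg^*$ is a Sullivan algebra. Morphisms from a Sullivan algebra lift up to homotopy through quasi-isomorphisms, and homotopic morphisms agree in cohomology \cite[\S12]{FHT}.
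\end{proof}

\begin{lemma}\label{lem:massey}
Let $M$ be a compact oriented manifold. Suppose that there are closed 2-forms $x_1,\dots,x_s$, $y_1,\dots,y_s$ and $a$, a 3-form $w$ and a closed form $c$ such that
\begin{enumerate}
\item $\sum y_i\wedge x_i=dw$, and $x_i\wedge a=0$ for all $i$;
\item $a\wedge c$ and all the $y_i\wedge c$ are exact;
\item $\int_M w\wedge a\wedge c\neq0$.
\end{enumerate}
Then $M\times(S^2)^m$ is not formal for any $m\geq0$.
\end{lemma}
\begin{proof}
The matric Massey product $\langle y,x,a\rangle$ is the class of $w\wedge a-\sum y_i\wedge u_i$, where $du_i=x_i\wedge a$, in the quotient of $H^5(M)$ by $[a]H^3(M)+\sum[y_i]H^3(M)$. It is preserved by quasi-isomorphisms \cite{May}, so it vanishes if $M$ is formal. Here we may take $u_i=0$. Pairing with $c$ is defined on the quotient by 2, and is nonzero on $\langle y,x,a\rangle$ by 3. For the product, multiply $c$ by a volume form of $(S^2)^m$.
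\end{proof}

\section{Generalized K\"ahler manifolds}

In this section we fix notation, following \cite{Gu11,Gu14}, and draw a consequence of Hodge theory for the Dolbeault algebra of $I_+$.

Let $M^{2n}$ be a compact manifold with a closed 3-form $H$, and put $d_H=d+H\wedge$.

\begin{definition}
A {\it \gk\ structure} on $(M,H)$ consists of two commuting generalized complex structures $\J_1,\J_2$ for which $\langle\J_1\cdot,\J_2\cdot\rangle$ is positive definite on $T\oplus T^*$.
\end{definition}

Write $L_1,L_2$ for the $i$-eigenbundles. Then $L_1$ is the direct sum of the involutive bundles $L_+=L_1\cap L_2$ and $L_-=L_1\cap\overline{L_2}$. There are a metric $g$, a 2-form $b$ and $g$-orthogonal complex structures $I_\pm$ with
\begin{equation}\label{eq:graph}
L_\pm=\{X+(b\pm g)X: X\in T^{0,1}_\pm\},
\end{equation}
and the Hermitian forms $\omega_\pm$ satisfy
\begin{equation}\label{eq:biherm}
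d^c_+\omega_+=-d^c_-\omega_-,\qquad dd^c_+\omega_+=0.
\end{equation}
Conversely, every bihermitian triple $(g,I_+,I_-)$ satisfying \eqref{eq:biherm} comes from a \gk\ structure, with $H$ equal to $d^c_+\omega_+$ up to sign.

The bundle $T\oplus T^*$ acts on forms by $(X+\xi)\cdot\psi=i_X\psi+\xi\wedge\psi$. The {\it canonical bundle} $K$ of $\J_1$ is the line of forms annihilated by $L_1$. It is {\it holomorphically trivial} if it has a nowhere vanishing $d_H$-closed section. The bundle of complex forms is the direct sum of the bundles
$$W^{p,q}=\wedge^p\overline{L_+}\cdot\wedge^q\overline{L_-}\cdot K,\qquad 0\leq p,q\leq n,$$
and $d_H=\delta_++\delta_-+\overline{\delta}_++\overline{\delta}_-$, where the four terms have bidegrees $(1,0)$, $(0,1)$, $(-1,0)$ and $(0,-1)$.

\begin{theorem}[Gualtieri \cite{Gu04}]\label{thm:hodge}
On a compact \gk\ manifold there is an $L^2$ product on forms for which the $W^{p,q}$ are mutually orthogonal and the elliptic operator $\Delta_{d_H}$ satisfies
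$$\Delta_{d_H}=4\Delta_{\delta_+}=4\Delta_{\delta_-}.$$
\end{theorem}

We will work only with the edge $W^{\bullet,0}=\bigoplus_pW^{p,0}$ of this decomposition. It can be described using either complex structure, and we begin with $I_-$.

\begin{lemma}\label{lem:edge}
\begin{enumerate}
\item For a section of $W^{\bullet,0}$, being harmonic, being $d_H$-closed and being $\delta_-$-closed are equivalent.
\item There is a complex 2-form $\beta$ such that $L_-=\{X+i_X\beta:X\in T^{0,1}_-\}$ and
$$W^{\bullet,0}=\{e^{-\beta}\wedge\phi:\ \phi\in\wedge^\bullet T^{*1,0}_-\}.$$
\end{enumerate}
\end{lemma}
\begin{proof}
A harmonic section $\psi$ is $d_H$-closed, and $\delta_-\psi$ is the component of $d_H\psi$ in $W^{\bullet,1}$. Since $\delta_-^*$ vanishes on $W^{\bullet,0}$, the equation $\delta_-\psi=0$ in turn gives $\Delta_{\delta_-}\psi=0$. This proves 1.

By \eqref{eq:graph}, one of the forms $b\pm i\omega_-$ serves as $\beta$. The bundle $W^{\bullet,0}$ consists of the forms annihilated by $L_-$, and $(X+i_X\beta)\cdot(e^{-\beta}\wedge\phi)=e^{-\beta}\wedge i_X\phi$. This proves 2.
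\end{proof}

Suppose now that $\rho$ is a nowhere vanishing $d_H$-closed section of $K$. As in \cite{Ca}, we identify $\overline{L_1}$ with $L_1^*$ through the pairing, so that $\alpha\mapsto\alpha\cdot\rho$ is an isomorphism from $\Gamma(\wedge^\bullet L_1^*)$ to $\Omega^\bullet_\C(M)$ which takes the Lie algebroid differential $d_{L_1}$ to $\delta_++\delta_-$. Because $L_+$ and $L_-$ are involutive, $d_{L_1}$ is a sum of two derivations $d_+$ and $d_-$ of bidegrees $(1,0)$ and $(0,1)$. They correspond to $\delta_+$ and $\delta_-$. The projection $L_+\to T^{0,1}_+$ is an isomorphism of Lie algebroids, so $(\Gamma(\wedge^\bullet L_+^*),d_+)$ is the Dolbeault algebra of $I_+$. We obtain an isomorphism of complexes, induced by a bundle isomorphism,
\begin{equation}\label{eq:iso}
(\Omega^{0,\bullet}_+(M),\delbar)\longrightarrow(\Gamma(W^{\bullet,0}),\delta_+),\qquad\alpha\mapsto\alpha\cdot\rho.
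\end{equation}
Here $\alpha$ acts as a section of $\wedge^\bullet\overline{L_+}$.

\begin{lemma}\label{lem:algebra}
The space $\mc B=\{\alpha\in\Omega^{0,\bullet}_+(M):d_H(\alpha\cdot\rho)=0\}$ is a subalgebra on which $\delbar$ vanishes, and its inclusion in $\Omega^{0,\bullet}_+(M)$ is a quasi-isomorphism.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:edge}, $\mc B$ is the kernel of the derivation $d_-$ on $\Gamma(\wedge^\bullet L_+^*)$, so it is a subalgebra. By the same lemma, \eqref{eq:iso} maps $\mc B$ onto the harmonic sections of $W^{\bullet,0}$. By Theorem \ref{thm:hodge} these are $\delta_+$-closed, and each class of $(\Gamma(W^{\bullet,0}),\delta_+)$ contains exactly one of them.
\end{proof}

The formality theorem of \cite{Ca} concerns the larger algebra $(\Gamma(\wedge^\bullet L_1^*),d_{L_1})$. We note in passing that its hypothesis on $K$ cannot be dropped, even for K\"ahler surfaces.

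\begin{example}
Fix a cocycle $\theta$ of degree one in a DGA $\mc A$. Say that a cocycle $s_0$ {\it extends to order $k$} if there are $s_1,\dots,s_k$ with $ds_j=\theta s_{j-1}$. This means that $[s_0]$ lifts to the cohomology of $(\mc A[t]/t^{k+1},d-t\theta)$, a condition which depends only on $[s_0]$ and $[\theta]$ and is invariant under quasi-isomorphisms. So in a formal DGA a cocycle which extends to order one extends to all orders.

Let a lattice $\Lambda\subset\C$ act on $\C\times\C P^1$ by $(z,w)\mapsto(z+\lambda,w+\bar\lambda)$. The quotient is a ruled surface. If $\J_1$ is its complex structure, the algebra in question is $(\Omega^{0,\bullet}(\wedge^\bullet T^{1,0}),\delbar)$. Put $\theta=d\bar z$, $u=w-\bar z$ and $s_0=\del_z\wedge\del_w$. Then $s_1=-us_0$ is an extension to order one. In an extension to order three we could take the $s_j$ to be bivectors. They would be holomorphic on the fibres, so $s_j=p_js_0$, where $p_j$ is a polynomial in $u$ of degree at most two whose coefficients are functions on $\C/\Lambda$. After averaging the coefficients, the equations read $dp_j/du=-p_{j-1}$ with $p_0=1$, which forces $p_3$ to be cubic. Hence this algebra is not formal.
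\end{example}

\section{Nilmanifolds}

In this section we play the two descriptions of $W^{\bullet,0}$ against each other. The hypothesis on $\varphi$ below holds for every $M^{2n}$ with a map to a nilmanifold, of any dimension, which is nonzero on real cohomology in degree $2n$. This is because invariant forms compute the cohomology of a nilmanifold \cite{No}.

\begin{theorem}\label{thm:main}
Let $(M^{2n},H,\J_1,\J_2)$ be a compact \gk\ manifold on which $\J_1$ has holomorphically trivial canonical bundle. Suppose that for some nilpotent Lie algebra $\Gg$ there is a morphism of DGAs $\varphi:\wedge^\bullet\Gg^*\to\Omega^\bullet(M)$ which is nonzero on $H^{2n}$. Then
\begin{enumerate}
\item $H$ is exact;
\item each of $I_+$ and $I_-$ has $n$ closed holomorphic 1-forms whose product is not identically zero;
\item $H^{2n}(M)$ is spanned by a product of classes of degree one. In particular $b_1(M)\geq2n$.
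\end{enumerate}
\end{theorem}
\begin{proof}
Complexify $\varphi$ and apply Lemma \ref{lem:lift} to the projection $q:\Omega^\bullet_\C(M)\to\Omega^{0,\bullet}_+(M)$ and the algebra $\mc B$ of Lemma \ref{lem:algebra}. The resulting morphism $\varphi'$ is nonzero in degree $2n$. So its image contains 1-forms $\eta^1,\dots,\eta^{2n}$ which are linearly independent at some point $x\in M$. Their $(0,1)$-parts lie in $\mc B$ and span $T^{*0,1}_+$ at $x$. Since $\mc B$ is an algebra, its values at $x$ fill $\wedge^\bullet T^{*0,1}_+$. By \eqref{eq:iso}, {\it every element of $W^{\bullet,0}_x$ is the value at $x$ of a $d_H$-closed section of $W^{\bullet,0}$.}

Using Lemma \ref{lem:edge}, write such a section as $e^{-\beta}\wedge\phi$, with $\phi=\sum\phi_k$ and $\phi_k$ of type $(k,0)$ for $I_-$. Then $d\phi+(H-d\beta)\wedge\phi=0$. In degrees one, two and three this reads
$$d\phi_0=0,\qquad d\phi_1=0,\qquad d\phi_2+\phi_0(H-d\beta)=0.$$
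Choose the section so that $\phi(x)=1$. Then $\phi_0\equiv1$ and $H=d(\beta-\phi_2)$, which proves 1. Now let $\phi(x)$ run through a basis of $T^{*1,0}_-$ at $x$. The corresponding forms $\phi_1$ are closed $(1,0)$-forms $\xi_1,\dots,\xi_n$ which are independent at $x$. This proves 2 for $I_-$, and exchanging the roles of $L_+$ and $L_-$ proves it for $I_+$. Finally,
$$i^{n^2}\xi_1\wedge\dots\wedge\xi_n\wedge\bar\xi_1\wedge\dots\wedge\bar\xi_n$$
is nonnegative for the orientation of $I_-$, and positive at $x$. Its integral is therefore nonzero, which proves 3.
\end{proof}

For instance, the connected sum of a nilmanifold other than a torus with a simply connected manifold has no \gk\ structure with a holomorphically trivial canonical bundle. Before turning to nilmanifolds themselves, we give a criterion for the triviality of $K$ which involves just one of the complex structures.

\begin{lemma}\label{lem:invariant}
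If a \gk\ structure on a nilmanifold has $I_+$ or $I_-$ invariant, then $K$ is holomorphically trivial.
\end{lemma}
\begin{proof}
By symmetry we may assume that $I_-$ is invariant. For $X\in T^{0,1}_-$ and $\psi\in\Gamma(W^{\bullet,0})$ put
$$\nabla_X\psi=(X+i_X\beta)\cdot d_H\psi=(X+i_X\beta)\cdot\delta_-\psi.$$
This partial connection preserves each $W^{p,0}$. On $K=W^{0,0}$ it is the restriction to $L_-$ of the canonical flat $L_1$-connection \cite{Gu11}, so it makes $K$ a holomorphic line bundle over $(M,I_-)$. In terms of $\psi=e^{-\beta}\wedge\phi$ it is given by
$$\phi\mapsto i_Xd\phi+i_X(H-d\beta)\wedge\phi,$$
and the last term raises the degree.

By \cite[Theorem 1.3]{Sa} there is a basis $\varepsilon^1,\dots,\varepsilon^n$ of invariant $(1,0)$-forms with $d\varepsilon^j$ in the ideal generated by $\varepsilon^1,\dots,\varepsilon^{j-1}$. Order the monomials in these forms by decreasing degree, and within each degree by increasing sum of indices. This gives a global frame $s_1,\dots,s_{2^n}$ of $W^{\bullet,0}$ with $\nabla_Xs_j\in\mathrm{span}\{s_1,\dots,s_{j-1}\}$.

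Take the first $s_j$ whose component $\rho$ in $K$ is not identically zero. Then $\nabla\rho=0$. In the same way, the last element of the dual frame whose restriction $\rho'$ to $K$ is not identically zero gives a holomorphic section of $K^*$. The holomorphic function $\rho'(\rho)$ is not identically zero, so it is a nonzero constant and $\rho$ has no zeros. Finally $\nabla\rho=0$ means $\delta_-\rho=0$, so $d_H\rho=0$ by Lemma \ref{lem:edge}.
\end{proof}

\begin{theorem}\label{thm:nil}
Let $M=\Gamma\backslash G$ be a nilmanifold with a \gk\ structure, not necessarily invariant, and suppose that $\J_1$ or $\J_2$ has holomorphically trivial canonical bundle. Then $G$ is abelian, $H$ is exact, and $(M,I_+)$ and $(M,I_-)$ are complex tori.

The hypothesis holds if any one of $(\J_1,H)$, $(\J_2,H)$, $I_+$, $I_-$ is invariant.
\end{theorem}
\begin{proof}
Exchanging $\J_1$ and $\J_2$ only changes the sign of $I_-$, so we may apply Theorem \ref{thm:main} to the inclusion of the invariant forms. It shows that $H$ is exact and that $\dim\Gg/[\Gg,\Gg]=b_1(M)\geq\dim\Gg$. Hence $G$ is abelian and $M$ is a torus.

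For either complex structure, the forms $\xi_j$ and $\bar\xi_j$ now give a basis of $H^1(M;\C)$. Integrating the $\xi_j$ defines a holomorphic map from $M$ to a complex torus which is an isomorphism on $\pi_1$, and hence a homotopy equivalence. Having degree one, it is a modification. A modification of a compact complex manifold which is not an isomorphism increases $b_2$, so the map is biholomorphic (compare \cite{Cat}).

The last statement follows from Lemma \ref{lem:invariant} and from \cite[Theorem 3.1]{CG04}, by which invariant generalized complex structures on nilmanifolds have holomorphically trivial canonical bundle.
\end{proof}

Theorem \ref{thm:hodge} also holds for the invariant forms of a unimodular Lie algebra. Run on these, the proof of Theorem \ref{thm:main} recovers the result of \cite{Ca} for nilpotent Lie algebras which have no lattice.

\section{Nonformal manifolds}

In this section we construct compact \gk\ manifolds to which Lemma \ref{lem:massey} applies, and then check that their dimensions are the least possible.

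\subsection{Blow-ups}

A submanifold $Y$ is {\it generalized Poisson} for $\J$ if $\J N^*Y=N^*Y$. It is then a Poisson submanifold for the real Poisson structure of $\J$, and the bracket $[df,dh]=d\{f,h\}$ makes the fibres of $N^*Y$ into complex Lie algebras \cite{BCL}. In a \gk\ manifold, $Y$ is generalized Poisson for $\J_1$ exactly when $I_+$ and $I_-$ preserve $TY^\perp$ and are equal on it. It is generalized Poisson for $\J_2$ exactly when they preserve $TY^\perp$ and are opposite on it.

\begin{theorem}[van der Leer Dur\'an {\cite[Theorem 4.5(i)]{LD}}]\label{thm:blowup}
Let $Y$ be a compact submanifold of a \gk\ manifold $X$ which is generalized Poisson for $\J_1$ or for $\J_2$, with $N^*Y$ abelian. Then the complex blow-up of $X$ along $Y$ has a \gk\ structure, which can be taken to agree with the original one away from any given neighbourhood of $Y$.
\end{theorem}

The last clause comes from the construction. The pulled back structure is deformed as in \cite[Theorem 3.4]{LD}, with potential a multiple of $\log|s|^2$, where $s$ is the section cutting out the exceptional divisor. The Hermitian metric can be chosen so that $|s|=1$ away from the given neighbourhood. In particular we may blow up disjoint centres one after the other.

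Call a compact generalized Poisson submanifold of real codimension two a {\it divisor}. Each of our centres will be a transverse intersection $Y=D\cap D'$ of two divisors for the same structure. Then $N^*Y=N^*D\oplus N^*D'$ is a sum of two ideals of complex dimension one. It is therefore abelian, and Theorem \ref{thm:blowup} applies.

Let $U$ be a tubular neighbourhood of such a $Y$ and let $\widetilde U$ be its preimage in the blow-up. We omit pull-backs from the notation. Let $t$ be a Thom form of $Y$ supported in $U$, let $e$ be a Thom form of the exceptional divisor supported in $\widetilde U$, and let $\kappa$ be a closed 2-form on $X$ whose restriction to $Y$ represents the first Chern class of the normal bundle $N$. Then
\begin{equation}\label{eq:key}
(\kappa-e)\wedge e=t+d\nu,\qquad\mbox{with $\nu$ compactly supported in }\widetilde U.
\end{equation}
Indeed, $\widetilde U$ is a disc bundle in $\mc O(-1)$ over $\mathbb P(N)$. The Thom class of $N$ pulls back to the Thom class of $\mc O(-1)$ times the Euler class of $N/\mc O(-1)$, and the latter is $[\kappa-e]$.

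When there are two disjoint centres $Y_1,Y_2$, we take $U_1,U_2$ disjoint and index the forms accordingly.

\subsection{A simply connected example in dimension eight}

View $S^3$ as the unit quaternions, and give $S^3\times S^3$ the product of the round metrics. Its Lie algebra has the integrable orthogonal complex structure
$$(i,0)\mapsto(0,i),\qquad(j,0)\mapsto(k,0),\qquad(0,j)\mapsto(0,k).$$
The left and right translates $I_+$ and $I_-$ of this structure satisfy \eqref{eq:biherm} \cite{Gu14}.

The circles $A=\{e^{i\tau}\}$ and $B=Aj$ form a Hopf link in $S^3$. At a point $u$ of either circle, the normal plane is both the left and the right translate of $\mathrm{span}\{j,k\}$. On this span $\mathrm{Ad}_u$ acts by a rotation if $u\in A$ and by a reflection if $u\in B$. Hence $A\times S^3$ and $S^3\times A$ are divisors for $\J_1$, and $B\times S^3$ is a divisor for $\J_2$.

Let $X=S^3\times S^3\times S^2$, where the round $S^2$ has $I_-=-I_+$, so that a point $q\in S^2$ is a divisor for $\J_2$. The disjoint submanifolds
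$$Y_1=A\times A\times S^2,\qquad Y_2=B\times S^3\times\{q\}$$
are transverse intersections of divisors, the first for $\J_1$ and the second for $\J_2$. Blowing up both gives a simply connected compact \gk\ manifold $M^8$.

\begin{lemma}\label{lem:eight}
$M^8$ satisfies the hypotheses of Lemma \ref{lem:massey}.
\end{lemma}
\begin{proof}
Both normal bundles have $c_1=0$, so we take $\kappa=0$ in \eqref{eq:key}. Since $Y_2$ bounds, $t_2=dw_0$ for a 3-form $w_0$ on $X$. Let $\alpha$ be a closed 1-form on $U_1$ whose restriction to $Y_1$ is Poincar\'e dual to $Z=A\times\{1\}\times S^2$. Take $s=1$ and
$$x_1=e_2,\qquad y_1=-e_2,\qquad w=w_0+\nu_2,\qquad a=e_1,\qquad c=e_1\wedge\alpha.$$
Then $y_1\wedge x_1=dw$, while $x_1\wedge a$ and $y_1\wedge c$ vanish because the supports are disjoint. By \eqref{eq:key},
$$a\wedge c=-t_1\wedge\alpha-d(\nu_1\wedge\alpha).$$
Up to sign, $t_1\wedge\alpha$ is Poincar\'e dual to $Z$. Let $\Sigma\subset S^3$ be a disc which bounds $A$ and meets $B$ transversely at one point. Then $Z$ is the boundary of $\Sigma\times\{1\}\times S^2$, so $a\wedge c$ is exact. On $\widetilde U_1$ the form $w=w_0$ is closed, and therefore
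$$\int_Mw\wedge a\wedge c=\pm\int_Zw_0=\pm\int_{\Sigma\times\{1\}\times S^2}t_2=\pm1,$$
since $\Sigma\times\{1\}\times S^2$ meets $Y_2$ transversely at one point.
\end{proof}

\subsection{An example in dimension six}

Here we start from LeBrun's metric on a parabolic Inoue surface \cite{Le}. Pontecorvo observed that it is \gk; see \cite{FP} and \cite[Example 3.13]{SU}. We go through the construction because we need to locate the divisors.

Let $\mc H=\{(\zeta,z)\in\C\times\R:z>0\}$ have the hyperbolic metric $h=(|d\zeta|^2+dz^2)/z^2$, and put $r^2=|\zeta|^2+z^2$. Let $p_j=(0,2^j)$ for $j\in\Z$, and
$$V=1+\sum_j\big(e^{2\,\mathrm{dist}(\cdot,p_j)}-1\big)^{-1}.$$
Over $\mc H\setminus\{p_j\}$ there is a circle bundle with connection form $\vartheta$ and curvature $d\vartheta=*_hdV$. Complete it to a smooth manifold $\widehat S$ by adding one point over each $p_j$ and over each point of $\C^*\times\{0\}$. LeBrun shows that $z^2(Vh+V^{-1}\vartheta^2)$ extends to a K\"ahler metric on $\widehat S$, for a complex structure $I_+$ with $(1,0)$-forms $d\zeta$ and $Vdz/z+i\vartheta$. We use the conformal metric
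$$g=\frac{z^2}{r^2}\big(Vh+V^{-1}\vartheta^2\big).$$

The dilation by $4$ and the map $(\zeta,z)\mapsto(\bar\zeta,z)/r^2$ are orientation preserving isometries of $\mc H$ which preserve $V$ and $z/r$. As $\mc H\setminus\{p_j\}$ is simply connected, they have lifts $\lambda$ and $\iota$ which preserve $\vartheta$ and are unique up to the circle action. The lifts extend to distance preserving, hence smooth, maps of $(\widehat S,g)$. Both $\lambda$ and the circle action preserve $I_+$, and $\iota\lambda\iota^{-1}$ equals $\lambda^{-1}$ up to the circle action. So $g$, $I_+$ and $I_-=-\iota^*I_+$ descend to the compact manifold $S=\widehat S/\langle\lambda\rangle$.

Put $\theta=-d\log r^2$. Then $d\omega_+=\theta\wedge\omega_+$, and $d\omega_-=-\theta\wedge\omega_-$ because $\iota^*\theta=-\theta$. In dimension four $d^c\omega$ is the Hodge dual of the Lee form, up to a universal sign. Since $I_+$ and $I_-$ induce the same orientation, the first equation of \eqref{eq:biherm} holds. Moreover $*_g\theta=\pm2(z/r)\,\mu\wedge\vartheta$, where $\mu$ is the radial pull-back of the Euclidean area form of the hemisphere $r=1$. This form is closed, because $(z/r)\mu$ comes from a surface and $\mu\wedge d\vartheta$ from a 3-manifold. So $S$ is \gk.

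We need four properties of $S$.
\begin{enumerate}
\item[(a)] The circle bundle has degree $\pm1$ around each $p_j$, so $\widehat S$ is simply connected and $H^1(S;\R)=\R[\theta]$.
\item[(b)] Over the segments $[p_0,p_1]$ and $[p_1,p_2]$ lie smooth rational curves $C_1,C_2\subset S$. Along them $\iota^*d\zeta=d\bar\zeta/r^2$, so $d\zeta$ has type $(1,0)$ for both $I_+$ and $I_-$. Thus $I_+=I_-$ on the normal bundle of $C_i$ away from two points, and by continuity everywhere. So the $C_i$ are divisors for $\J_1$.
\item[(c)] Since $\lambda^*\zeta=4\zeta$, the function $\zeta$ defines a holomorphic section of a flat line bundle on $S$. Its zero divisor is $C_1+C_2$, so $[C_1]+[C_2]=0$ in real homology.
\item[(d)] The locus $z=0$ is a torus $E=\C^*/4^{\Z}$ disjoint from the $C_i$. On $E$, the class of $\theta$ is a nonzero multiple of the Poincar\'e dual of the circle $\gamma=\{|\zeta|=3/2\}$. A section of the circle bundle over the hemisphere $r=3/2$ gives a disc $\Sigma$ which bounds $\gamma$ and meets $C_1\cup C_2$ transversely at one point.
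\end{enumerate}

Let $X=S\times S^2$, where now $I_-=I_+$ on $S^2$, and choose distinct points $q_1,q_2\in S^2$. The spheres $Y_i=C_i\times\{q_i\}$ are disjoint, and by (b) each is a transverse intersection of divisors for $\J_1$. Blowing up both gives a compact \gk\ manifold $M^6$ with fundamental group $\Z$.

\begin{lemma}\label{lem:six}
$M^6$ satisfies the hypotheses of Lemma \ref{lem:massey}.
\end{lemma}
\begin{proof}
In \eqref{eq:key} we take for $\kappa_i$ a Thom form of $C_i\subset S$. By (c), $t_1+t_2=dw_0$ for a 3-form $w_0$ on $X$. Let $a$ be a Thom form of $E\subset S$. We choose the neighbourhoods so small that $a$ vanishes on $U_1$ and $U_2$. Take $s=2$ and
$$x_i=e_i,\qquad y_i=\kappa_i-e_i,\qquad w=w_0+\nu_1+\nu_2,\qquad c=\theta.$$
Then $\sum y_i\wedge x_i=dw$ and $x_i\wedge a=0$. Each of the forms $\kappa_i$ and $e_i$ has compact support in a simply connected open set, on which $\theta$ has a primitive. So $y_i\wedge\theta$ is exact. The form $a\wedge\theta$ comes from $S$, where by (a) it pairs trivially with $H^1(S;\R)$, so it is exact too. Finally, $w=w_0$ is closed on the support of $a$. By (d), $\int_Mw\wedge a\wedge\theta=\int_{E\times S^2}w_0\wedge\theta$ is a nonzero multiple of
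$$\int_{\gamma\times S^2}w_0=\int_{\Sigma\times S^2}(t_1+t_2)=\pm1,$$
since $\Sigma\times S^2$ meets $Y_1\cup Y_2$ transversely at one point.
\end{proof}

\subsection{The range of dimensions}

\begin{theorem}\label{thm:geography}
There is a nonformal compact \gk\ manifold of dimension $2n$ if and only if $2n\geq6$. There is a simply connected one if and only if $2n\geq8$.
\end{theorem}
\begin{proof}
The manifolds $M^6\times(S^2)^m$ and $M^8\times(S^2)^m$ are \gk, and they are not formal by Lemmas \ref{lem:massey}, \ref{lem:eight} and \ref{lem:six}.

For the converse, recall that a compact oriented manifold is formal if it has $b_1=0$ and dimension at most six, or $b_1=1$ and dimension at most four \cite{FM}. This settles the simply connected case. Riemann surfaces are formal, so only \gk\ 4-manifolds remain. A compact complex surface with $b_1$ even is K\"ahler \cite{BHPV}, so such a manifold $M$ is formal whenever $b_1(M)$ is even or equal to one.

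If $I_+$ and $I_-$ induce opposite orientations, they commute. By \cite[Theorem 1]{AG}, $(M,I_+)$ then either has $b_1$ even or is a Hopf or Inoue surface, with $b_1=1$.

If they induce the same orientation, $[I_+,I_-]g^{-1}$ is the real part of a holomorphic anticanonical section $\sigma$ on $(M,I_+)$, which vanishes exactly where $I_+=\pm I_-$ \cite{AGG,Hi}. If $\sigma\equiv0$, then $g$ is K\"ahler by \eqref{eq:biherm}. If $\sigma$ has no zeros, then $\J_1$ is of symplectic type and $M$ is formal by \cite{Ca}. Otherwise $(M,I_+)$ has Kodaira dimension $-\infty$, and so $b_1(M)$ is even or equal to one \cite{BHPV}.
\end{proof}

\end{document}
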